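\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{A Short Proof of Load Balancing for Remote Queues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider parallel stations that customers reach only after a traveling delay. He, Yang, and Yu showed that the randomized join-the-shortest-queue (RJSQ) policy equalizes the queue lengths in heavy traffic, and they bounded the load imbalance almost surely by means of strong approximations. We give a short and elementary proof of this result in its full generality. A deterministic inequality bounds the load imbalance by the drift-adjusted oscillations of finitely many martingales. These oscillations are then estimated by one maximal inequality, which follows from the Lindley recursion. Neither a strong approximation nor a theorem on Brownian increments is needed. Complete resource pooling and the diffusion limit follow from the same estimates.
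\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{load imbalance} of a system of parallel stations is the largest gap between two of its queue lengths over a period of time. It is hard to control when the stations are \emph{remote}, because a routing decision takes effect only after the customer has finished traveling. \citet{HYY} proposed the \emph{randomized join-the-shortest-queue} (RJSQ) policy for such systems. The policy splits the traffic in proportion to the service capacities, except that the shortest queue receives a small extra probability $\chi$, called the \emph{balancing fraction}.

Consider two identical stations, observed for $n$ units of time, with traveling delays of $\sqrt{n}$. Heuristically, the gap between the queues has two sources. First, about $\sqrt{n}\chi$ extra customers are still heading for a station when it ceases to have the shorter queue. Second, the gap moves like a random walk that is pulled toward zero with a drift of order $\chi$. Such a walk makes about $n\chi^{2}$ excursions of height $1/\chi$, the highest of which reaches about $\log(n\chi^{2})/\chi$. The main theorem of \citet{HYY} confirms this picture for any number of heterogeneous stations, with renewal arrivals and general service times: the load imbalance in the $n$th system is almost surely
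\[
O\Big(\sqrt{n}\chi_{n}+\frac{\log\log n+\log(n\chi_{n}^{2})}{\chi_{n}}\Big).
\]
The purpose of this paper is to give a simple proof of this bound (Theorem~\ref{thm:as}) and of its qualitative form under second moments (Theorem~\ref{thm:weak}).

The original proof follows the imbalance between two threshold levels. It distinguishes early, fast, and slow crossings by means of a time window, whose length is tuned separately for each theorem. The fluctuations within a window are estimated by strong approximations of random walks and renewal processes, the increment theorem of \citet{CR}, the law of the iterated logarithm, the inequality of \citet{Freedman}, and the martingale functional central limit theorem.

Our simplification has two parts. First, we use no thresholds and no window. Each source of randomness is allowed to consume a small share of the restoring drift, and we record only the largest amount by which it exceeds that allowance. This one number covers intervals of every length, so a single excursion argument gives a deterministic bound for the load imbalance (Proposition~\ref{prop:path}). Second, that number is the maximum of a Lindley recursion, and its tail can be bounded in a few lines (Lemma~\ref{lem:max}). Beyond this lemma, the almost sure bound requires only truncation, the Borel--Cantelli lemma, and the strong law of large numbers.

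We review earlier work in Section~\ref{sec:lit} and describe the model in Section~\ref{sec:model}. The main theorems are stated in Section~\ref{sec:imbalance}, and their consequences for resource pooling in Section~\ref{sec:crp}. Section~\ref{sec:sketch} lays out the argument, and Section~\ref{sec:conclusion} concludes. Full proofs appear in the appendices.

\section{Related Literature}
\label{sec:lit}

Routing with outdated information may cause herding \citep{Mitz}. In heavy traffic, \citet{AL} studied routing by estimated queue lengths, and \citet{LZ} studied a discrete-time system with periodic updates in the steady state. \citet{AP} analyzed a fluid model of two infinite-server queues with delayed actions. Policies with a slight bias toward short queues were considered, without delays, by \citet{BBE} and \citet{BBL}. These studies concern other models or regimes, and we know of no proof of Theorem~\ref{thm:as} besides the original one.

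The model and all four theorems below are due to \citet{HYY}, whose theorem numbering we keep. We use none of their results, but we borrow two of their devices: comparing a queue with the capacity-weighted average of all queues, and coupling the routing decisions with those of the unperturbed routing plan. Proving state space collapse by looking back to the start of an excursion is a standard method \citep{Reiman}; see \citet{AKM} for balance results beyond heavy traffic. Our derivation of the diffusion limit uses a reflection that acts near the boundary, in the spirit of \citet{Williams}.

The probabilistic tools are classical as well. The drift-adjusted oscillation is a two-sided form of the burstiness of \citet{Cruz}. It is computed by the recursion of \citet{Lindley}, which is also the CUSUM statistic of \citet{Page}. Lemma~\ref{lem:max} combines the exponential martingale of \citet{Kingman} with the function $\mathrm{e}^{x}-1-x$, which gives the mean run length of the Brownian CUSUM procedure \citep[see][]{Moustakides}. Related drawdown bounds appear in \citet{Meilijson}. Truncation along geometric subsequences is the usual route to iterated-logarithm bounds; see \citet{EM} for general results on increments of partial sums. Our contribution is the reduction of the remote-queue problem to these tools.

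\section{The RJSQ Policy in Heavy Traffic}
\label{sec:model}

We consider a sequence of systems indexed by $n\in\mathbb{N}$. Each starts empty and has $s\geq2$ stations with unlimited waiting room. Station~$k$ has one work-conserving server of rate $\mu_{k}$, which serves customers in order of arrival. We assume $0<\mu_{1}\leq\cdots\leq\mu_{s}$ and put $\mu=\sum_{k}\mu_{k}$.

All the systems are driven by the same mutually independent i.i.d.\ sequences $\{z(j)\}$, $\{w_{1}(j)\},\ldots,\{w_{s}(j)\}$, $\{o(j)\}$, and $\{u(j)\}$. The variables $z(j)$ and $w_{k}(j)$ are nonnegative, with mean 1 and finite variances $c_{0}^{2}$ and $c_{k}^{2}$. Write
\[
V_{0}(j)=\sum_{i=1}^{j}z(i)\quad\text{and}\quad V_{k}(j)=\sum_{i=1}^{j}w_{k}(i)\quad\text{for $k=1,\ldots,s$.}
\]
In the $n$th system, customer~$j$ appears at time $a_{n}(j)=V_{0}(j)/\lambda_{n}$ at the \emph{origin} $o(j)\in\{1,\ldots,b\}$, where $\PP[o(j)=m]=p_{m}>0$. The trip from origin~$m$ to station~$k$ takes $\sqrt{n}d_{m,k}\geq0$ units of time, and we put $d_{0}=\max_{m,k}d_{m,k}$. The $i$th customer served at station~$k$ has service time $w_{k}(i)/\mu_{k}$. The traffic intensity $\rho_{n}=\lambda_{n}/\mu$ satisfies
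\begin{equation}\label{eq:ht}
\lim_{n\to\infty}\sqrt{n}(1-\rho_{n})=\beta\in\mathbb{R}.
\end{equation}
Let $Q_{n,k}(t)$ be the number of customers at station~$k$, not counting those en route. We call $L_{n,k}(t)=Q_{n,k}(t)/\mu_{k}$ the \emph{queue length}.

Routing is based on a fixed \emph{routing plan} $\{r_{m,k}\}$, with
\begin{equation}\label{eq:plan}
r_{m,k}\geq0,\qquad\sum_{k=1}^{s}r_{m,k}=1,\qquad\mu\sum_{m=1}^{b}p_{m}r_{m,k}=\mu_{k}.
\end{equation}
When customer~$j$ appears, the stations are ranked in increasing order of $L_{n,k}(a_{n}(j)-)$. Let $\pi_{n,k}(j)$ be the rank of station~$k$. Ties may be broken by any nonanticipating rule, so that $(o(j),u(j))$ is independent of the $\sigma$-field $\mathcal{F}_{n}(j-1)$ generated by the first $j$ rankings and by $(o(i),u(i))$ for $i<j$. The $j$th ranking determines \emph{perturbation coefficients} $\varepsilon^{m}_{n,\ell}(j)$, subject to two conditions:
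\begin{enumerate}
\item[(i)] for each origin $m$, we have $\varepsilon^{m}_{n,1}(j)\geq0$, $\varepsilon^{m}_{n,\ell}(j)\leq0$ for $\ell\geq2$, $\sum_{\ell}\varepsilon^{m}_{n,\ell}(j)=0$, and $0\leq r_{m,k}+\varepsilon^{m}_{n,\pi_{n,k}(j)}(j)\leq1$ for all $k$;
\item[(ii)] the averages $\varepsilon_{n,\ell}=\sum_{m}p_{m}\varepsilon^{m}_{n,\ell}(j)$ are constants, with $\varepsilon_{n,1}=\chi_{n}>0$ and $\varepsilon_{n,\ell}\leq-\delta_{0}\chi_{n}$ for $\ell\geq2$, where $\delta_{0}>0$ is fixed.
\end{enumerate}
The variable $u(j)$ is uniform on $[0,1)$. If $o(j)=m$, customer~$j$ is sent to the station~$k$ for which
\[
\kappa^{m}_{n,k-1}(j)\leq u(j)<\kappa^{m}_{n,k}(j),\quad\text{where}\quad\kappa^{m}_{n,k}(j)=\sum_{\ell=1}^{k}\big(r_{m,\ell}+\varepsilon^{m}_{n,\pi_{n,\ell}(j)}(j)\big).
\]
This formulation includes the policy that does not observe the origins, for which $r_{m,k}=\mu_{k}/\mu$ and $\varepsilon^{m}_{n,\ell}(j)=\varepsilon_{n,\ell}$. The balancing fractions are assumed to satisfy
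\begin{equation}\label{eq:chi}
\lim_{n\to\infty}\chi_{n}=0\quad\text{and}\quad\lim_{n\to\infty}\sqrt{n}\chi_{n}=\infty.
\end{equation}

\section{Analysis of Load Imbalance}
\label{sec:imbalance}

Put $\tilde{L}_{n,k}(t)=L_{n,k}(nt)/\sqrt{n}$, and denote the scaled load imbalance by
\[
\tilde{\Delta}_{n}(T)=\sup_{0\leq t\leq T}\max_{k,\ell}|\tilde{L}_{n,k}(t)-\tilde{L}_{n,\ell}(t)|.
\]
The first theorem requires only finite variances.

\begin{theorem}\label{thm:weak}
For the systems of Section~\ref{sec:model}, under conditions \eqref{eq:ht} and \eqref{eq:chi}, $\tilde{\Delta}_{n}(T)\to0$ in probability for every $T>0$.
\end{theorem}

The second theorem gives an almost sure rate under the moment condition
\begin{equation}\label{eq:fourth}
\EE[z(1)^{4}]<\infty\quad\text{and}\quad\EE[w_{k}(1)^{4}]<\infty\quad\text{for $k=1,\ldots,s$.}
\end{equation}

\begin{theorem}\label{thm:as}
Suppose that \eqref{eq:ht}, \eqref{eq:chi}, and \eqref{eq:fourth} hold. There are constants $C,C'>0$ such that, with probability 1, for every $T>0$ and all sufficiently large $n$,
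\begin{equation}\label{eq:main}
\tilde{\Delta}_{n}(T)<\max\Big\{C\chi_{n},\,C'\frac{\log\log n+\log(n\chi_{n}^{2})}{\sqrt{n}\chi_{n}}\Big\}.
\end{equation}
In particular, $\tilde{\Delta}_{n}(T)\to0$ almost surely if $\sqrt{n}\chi_{n}/\log\log n\to\infty$.
\end{theorem}

\begin{remark}
The constants are deterministic and do not depend on $T$. \citet{HYY} also assume $\sqrt{n}\chi_{n}/\sqrt{\log\log n}\to\infty$ for \eqref{eq:main}, which makes their time window shorter than the horizon. Having no window, we can omit this assumption.
\end{remark}

Balancing the two terms in \eqref{eq:main} gives the order of the balancing fraction recommended in their paper.

\begin{corollary}\label{cor:opt}
Under the conditions of Theorem~\ref{thm:as}, the smallest possible order of the right side of \eqref{eq:main} is $n^{-1/4}\sqrt{\log n}$. It is attained by $\chi_{n}=C''n^{-1/4}\sqrt{\log n}$ for any $C''>0$.
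\end{corollary}

\section{Complete Resource Pooling}
\label{sec:crp}

Let $W_{n}(t)$ be the total unfinished work at the stations. For comparison, consider an initially empty, work-conserving server of rate $\mu$ that receives each service requirement $w_{k}(i)$ at the moment it reaches station~$k$. Let $W^{\star}_{n}(t)$ be the unfinished work of this pooled server, and put $\Gamma_{n}=W_{n}-W_{n}^{\star}$.

\begin{theorem}\label{thm:work}
Under the conditions of Theorem~\ref{thm:weak}, $\Gamma_{n}\geq0$ and $\sup_{t\leq nT}\Gamma_{n}(t)/\sqrt{n}\to0$ in probability for every $T>0$. If \eqref{eq:fourth} holds too, $C$ and $C'$ can be chosen so that, almost surely, this supremum is eventually less than $2\mu$ times the right side of \eqref{eq:main}.
\end{theorem}

The queue lengths thus behave as in a single-server system.

\begin{theorem}\label{thm:rbm}
Under the conditions of Theorem~\ref{thm:weak}, $(\tilde{L}_{n,1},\ldots,\tilde{L}_{n,s})$ converges in distribution to $(\tilde{Q}/\mu,\ldots,\tilde{Q}/\mu)$. Here $\tilde{Q}$ is a reflected Brownian motion on $\mathbb{R}_{+}$ with $\tilde{Q}(0)=0$, drift $-\beta\mu$, and variance $\mu c_{0}^{2}+\sum_{k}\mu_{k}c_{k}^{2}$.
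\end{theorem}

\section{Proof Sketches}
\label{sec:sketch}

For a real sequence $f$, a number $\theta>0$, and $N\in\mathbb{N}$, define the \emph{drift-adjusted oscillation}
\[
\omega(f;\theta,N)=\max_{0\leq i\leq j\leq N}\big(|f(j)-f(i)|-\theta(j-i)\big).
\]
It is nonnegative, nonincreasing in $\theta$, and nondecreasing in $N$. It also satisfies
\begin{equation}\label{eq:subadd}
\omega(f_{1}+f_{2};\theta_{1}+\theta_{2},N)\leq\omega(f_{1};\theta_{1},N)+\omega(f_{2};\theta_{2},N).
\end{equation}

\subsection{A Pathwise Bound}

Let $I^{m}_{n,k}(j)$ be the indicator that customer~$j$ comes from origin~$m$ and is sent to station~$k$. Put $e^{m}_{n,k}(j)=p_{m}\varepsilon^{m}_{n,\pi_{n,k}(j)}(j)$. Conditions (i) and (ii) give
\begin{equation}\label{eq:e}
|e^{m}_{n,k}(j)|\leq\chi_{n}\leq1,\qquad\sum_{m}e^{m}_{n,k}(j)=\varepsilon_{n,\pi_{n,k}(j)}\in[-\chi_{n},\chi_{n}],\qquad\sum_{k}\varepsilon_{n,\pi_{n,k}(j)}=0.
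\end{equation}
The randomness in the system is carried by the martingales
\[
X_{k}(j)=V_{k}(j)-j\quad\text{and}\quad M^{m}_{n,k}(j)=\sum_{i=1}^{j}\big(I^{m}_{n,k}(i)-p_{m}r_{m,k}-e^{m}_{n,k}(i)\big).
\]
We combine their oscillations and the effect of the delays into one number:
\[
\Lambda_{n}(\theta,N)=1+\sqrt{n}\chi_{n}+\max\Big\{\max_{0\leq k\leq s}\omega(X_{k};\theta,N),\ \max_{m,k}\omega(M^{m}_{n,k};\theta,N)\Big\}.
\]

\begin{proposition}\label{prop:path}
There are constants $\eta\in(0,1/2]$ and $K>0$, depending only on $s$, $b$, $\mu_{1},\ldots,\mu_{s}$, $d_{0}$, and $\delta_{0}$, with the following property. Let $n,N\in\mathbb{N}$, $T>0$, and $\theta=\eta\chi_{n}$. On every sample path for which
\begin{equation}\label{eq:good}
|1-\rho_{n}|\leq\theta,\qquad V_{0}(N)>\lambda_{n}nT,\qquad V_{k}(N)>\mu_{k}nT\quad\text{for $k=1,\ldots,s$,}
\end{equation}
we have $\sqrt{n}\tilde{\Delta}_{n}(T)\leq K\Lambda_{n}(\theta,N)$.
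\end{proposition}

The reason is as follows. While a queue is longer than the weighted average, its server is busy and it is not the shortest. Its excess over the average then has a downward drift of at least $\delta_{0}\chi_{n}$. Randomness and delays add at most a constant times $\theta t+\Lambda_{n}$ over $t$ units of time, and the drift absorbs the first term when $\eta$ is small.

\subsection{Three Lemmas on Oscillations}

The almost sure estimates all come from the following inequality.

\begin{lemma}\label{lem:max}
Let $M$ be a martingale with respect to $\{\mathcal{F}(j)\}$, and let $\alpha,\theta>0$. Suppose that $\EE[\mathrm{e}^{\pm\alpha(M(j)-M(j-1))}\mid\mathcal{F}(j-1)]\leq\mathrm{e}^{\alpha\theta}$ for both signs and all $j$. Then
\[
\PP[\omega(M;\theta,N)\geq x/\alpha]\leq4N\alpha\theta\,\mathrm{e}^{-x}\quad\text{for $x\geq2$.}
\]
\end{lemma}

For a random walk we take $\alpha$ proportional to $\theta$. The prefactor is then of order $N\theta^{2}$, which produces the term $\log(n\chi_{n}^{2})$ in \eqref{eq:main}. A union bound over geometrically growing horizons produces the term $\log\log n$.

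\begin{lemma}\label{lem:walk}
Let $X$ be a random walk whose steps have mean 0 and variance $\sigma^{2}<\infty$. Let $N_{n}=\lceil cn\rceil$ with $c>0$, and suppose that $\sqrt{n}\theta_{n}\to\infty$.
\begin{enumerate}
\item[\textnormal{(a)}] $\omega(X;\theta_{n},N_{n})/\sqrt{n}\to0$ in probability.
\item[\textnormal{(b)}] If the steps have a finite fourth moment, then almost surely, for all large $n$,
\[
\omega(X;\theta_{n},N_{n})\leq\max\Big\{\sqrt{n}\theta_{n},\ 9(1+\sigma^{2})\frac{\log(n\theta_{n}^{2}\log n)}{\theta_{n}}\Big\}.
\]
\end{enumerate}
\end{lemma}

The routing martingales change with $n$, but each is close to a fixed random walk. Let $\kappa^{m}_{k}=\sum_{\ell\leq k}r_{m,\ell}$, let $I^{m}_{k}(j)$ be the indicator of $\{o(j)=m,\ \kappa^{m}_{k-1}\leq u(j)<\kappa^{m}_{k}\}$, and put $G^{m}_{k}(j)=\sum_{i\leq j}(I^{m}_{k}(i)-p_{m}r_{m,k})$.

\begin{lemma}\label{lem:route}
Let $\eta\in(0,1/2]$ and $N_{n}=\lceil cn\rceil$ with $c>0$. Almost surely, for all large $n$,
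\[
\omega(M^{m}_{n,k}-G^{m}_{k};\eta\chi_{n}/2,N_{n})\leq(12/\eta)\log n.
\]
\end{lemma}

Theorems~\ref{thm:weak} and~\ref{thm:as} follow by inserting Lemmas~\ref{lem:walk} and~\ref{lem:route} into Proposition~\ref{prop:path}. Theorems~\ref{thm:work} and~\ref{thm:rbm} rest on one more observation: a server can be idle only when every queue is $O(\Lambda_{n})$.

\section{Concluding Remarks}
\label{sec:conclusion}

We derived the load balancing theorems for the RJSQ policy from one pathwise bound and one maximal inequality. We did not revisit the lower bound or the capacity planning results of \citet{HYY}.

Proposition~\ref{prop:path} makes no use of independence. To treat dependent inter-appearance or service times, it would therefore suffice to establish the law of large numbers and an analogue of Lemma~\ref{lem:walk} for them. On the other hand, our constants depend on the numbers of origins and stations. Continuous delay distributions and many-server regimes would require further work.

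\appendix
\section*{Appendices}

Appendix~\ref{app:prelim} states the two textbook limit theorems that we use. Appendices~\ref{app:path}--\ref{app:main} contain the entire proof of Theorems~\ref{thm:weak} and~\ref{thm:as}. Appendix~\ref{app:crp} derives Theorems~\ref{thm:work} and~\ref{thm:rbm}.

\subsubsection*{Notation}
We omit the index $n$ when a single system is considered. Let $E(t)$ be the number of customers that have appeared by time $t$, let $F_{k}(t)$ be the number of departures from station~$k$ by time $t$, and let $B_{k}(t)=\int_{0}^{t}\one_{\{Q_{k}(v)>0\}}\,\mathrm{d}v$. All processes are right-continuous and vanish at negative times. For a bounded interval $J$ of length $|J|$, we write $E(J)$, $F_{k}(J)$, and $B_{k}(J)$ for the amounts accumulated in $J$. We put $Q=\sum_{k}Q_{k}$, and $D=\sqrt{n}d_{0}$ is the longest delay.

\section{Preliminaries}
\label{app:prelim}

Neither of the following results is needed for Theorem~\ref{thm:as}.

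\emph{Donsker's theorem} \citep{Billingsley}. If $X$ is a centered random walk with step variance $\sigma^{2}<\infty$, interpolated linearly, then $X(n\,\cdot)/\sqrt{n}$ converges in distribution in $C[0,c]$, for every $c>0$, to a driftless Brownian motion with variance $\sigma^{2}$.

\emph{The renewal functional central limit theorem with a time change} \citep[Theorems~5.3 and~5.11]{CY}. Let $S_{k}(t)=\max\{j:V_{k}(j)\leq\mu_{k}t\}$. When $\lambda_{n}\to\mu$, the processes $(E(nt)-\lambda_{n}nt)/\sqrt{n}$ and $(S_{k}(nt)-\mu_{k}nt)/\sqrt{n}$ converge jointly in distribution to independent driftless Brownian motions with variances $\mu c_{0}^{2}$ and $\mu_{k}c_{k}^{2}$. The limit is unchanged if each process is composed with a nonnegative, nondecreasing random time change that converges to the identity in probability, uniformly on compact sets.

\section{Proof of Proposition~\ref{prop:path}}
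\label{app:path}

Fix any $\theta\in(0,\chi/2]$ and a sample path satisfying \eqref{eq:good}, and write $\Lambda=\Lambda_{n}(\theta,N)$. In this appendix, $O(x)$ denotes a quantity bounded in absolute value by $x$ times a constant that depends only on $s$, $b$, $\mu_{1},\ldots,\mu_{s}$, and $d_{0}$. In particular, the constant does not depend on $\theta$ or $T$.

\emph{Step 1: Counting processes.} Let $V$ be one of $V_{0},\ldots,V_{s}$. Suppose that $V(i)\leq x\leq V(i+1)$ and $V(j)\leq y\leq V(j+1)$, where $0\leq i\leq j<N$ and $x\leq y$. By the definition of $\Lambda$,
\[
(1-\theta)(j-i-1)-\Lambda\leq y-x\leq(1+\theta)(j-i+1)+\Lambda.
\]
Because $\theta\leq1/2$ and $\Lambda\geq1$, this gives
\begin{equation}\label{eq:invert}
j-i=y-x+O\big(\theta(y-x)+\Lambda\big).
\end{equation}
For $t\leq nT$ we have
\[
V_{0}(E(t))\leq\lambda t^{+}\leq V_{0}(E(t)+1)\quad\text{and}\quad V_{k}(F_{k}(t))\leq\mu_{k}B_{k}(t)\leq V_{k}(F_{k}(t)+1),
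\]
and likewise for left limits. By \eqref{eq:good}, the counts are less than $N$ and $|\lambda-\mu|\leq\mu\theta$. Hence, for every bounded interval $J\subset(-\infty,nT]$,
\begin{equation}\label{eq:EF}
E(J)=\mu|J\cap\mathbb{R}_{+}|+O(\theta|J|+\Lambda),\qquad F_{k}(J)=\mu_{k}B_{k}(J)+O(\theta|J|+\Lambda).
\end{equation}
Since $\sqrt{n}\chi\leq\Lambda$, it follows that
\begin{equation}\label{eq:short}
\chi E(J)=O(\Lambda)\quad\text{if $|J|\leq D$.}
\end{equation}
Let $R^{m}_{k}(J)$ be the number of customers who appear at origin~$m$ during $J$ and are sent to station~$k$. The customers appearing during $J$ have consecutive indices, over which $M^{m}_{k}$ changes by at most $\theta E(J)+\Lambda$. Thus, by \eqref{eq:EF},
\begin{equation}\label{eq:R}
R^{m}_{k}(J)=\mu p_{m}r_{m,k}|J\cap\mathbb{R}_{+}|+\sum_{j:\,a(j)\in J}e^{m}_{k}(j)+O(\theta|J|+\Lambda).
\end{equation}

\emph{Step 2: Removing the delays.} Let $0\leq\tau\leq t\leq nT$. The number of arrivals at station~$k$ during $[\tau,t]$ is $\sum_{m}R^{m}_{k}(J_{m})$, where $J_{m}=[\tau-\sqrt{n}d_{m,k},\,t-\sqrt{n}d_{m,k}]$. The intervals $J_{m}$ and $(\tau,t]$ differ only within $[\tau-D,\tau]\cup[t-D,t]$. By \eqref{eq:e} and \eqref{eq:short}, the sum in \eqref{eq:R} may therefore be taken over $(\tau,t]$ at a cost of $O(\Lambda)$. Summing over $m$ and subtracting the departures, we obtain
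\begin{equation}\label{eq:key}
Q_{k}(t)-Q_{k}(\tau-)=\int_{\tau}^{t}\big(\nu_{k}(v)-\mu_{k}\one_{\{Q_{k}(v)>0\}}\big)\,\mathrm{d}v+\sum_{j:\,\tau<a(j)\leq t}\varepsilon_{\pi_{k}(j)}+O\big(\theta(t-\tau)+\Lambda\big),
\end{equation}
where $\nu_{k}(v)=\mu\sum_{m}p_{m}r_{m,k}\one_{\{v\geq\sqrt{n}d_{m,k}\}}$. By \eqref{eq:plan}, $\nu_{k}(v)\leq\mu_{k}$, with equality for $v\geq D$.

If $Q_{k}(t)>0$, take $\tau$ to be the start of the current busy period. Then $Q_{k}(\tau-)=0$, the integrand is nonpositive, and the sum is at most $\chi E(t)$. Hence
\begin{equation}\label{eq:crude}
Q_{k}(t)=O(\chi t+\Lambda)\quad\text{for $0\leq t\leq nT$.}
\end{equation}
In particular, every queue is $O(\Lambda)$ up to time $D\wedge nT$.

\emph{Step 3: An excursion above the average.} Put $H_{k}=L_{k}-Q/\mu$, a right-continuous step function. Suppose that $D<t\leq nT$ and $H_{k}(t)>0$. Let $\tau$ be the smallest time in $[D,t]$ such that $H_{k}>0$ throughout $[\tau,t]$. Either $H_{k}(\tau-)\leq0$, or $\tau=D$ and $H_{k}(\tau-)=O(\Lambda)$ by \eqref{eq:crude}.

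Since $Q/\mu$ is a weighted average of the queue lengths, $L_{k}>\min_{\ell}L_{\ell}\geq0$ on $[\tau,t]$. So station~$k$ is busy on this interval, and $\pi_{k}(j)\geq2$ whenever $\tau<a(j)\leq t$. In \eqref{eq:key}, the integral vanishes and the sum is at most $-\delta_{0}\chi E((\tau,t])$. Using \eqref{eq:EF} and $\delta_{0}\chi\leq1$, we get
\[
Q_{k}(t)-Q_{k}(\tau-)\leq-\delta_{0}\chi\mu(t-\tau)+O\big(\theta(t-\tau)+\Lambda\big).
\]
Next, add up \eqref{eq:key} over all stations. The integrands are nonnegative because $\tau\geq D$, and the perturbations cancel by \eqref{eq:e}. Therefore
\[
Q(\tau-)-Q(t)\leq O\big(\theta(t-\tau)+\Lambda\big).
\]
Divide these two inequalities by $\mu_{k}$ and $\mu$, respectively, and add them. As $\mu\geq\mu_{k}$,
\[
H_{k}(t)\leq(K_{0}\theta-\delta_{0}\chi)(t-\tau)+K_{0}\Lambda
\]
for a constant $K_{0}$ that does not depend on $\theta$. By \eqref{eq:crude}, we may take $K_{0}$ so large that also $H_{k}\leq K_{0}\Lambda$ up to time $D\wedge nT$.

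Now choose $\eta=\min\{1/2,\delta_{0}/K_{0}\}$ and $\theta=\eta\chi$. Then $H_{k}\leq K_{0}\Lambda$ on $[0,nT]$ for every $k$. Since $\sum_{k}\mu_{k}H_{k}=0$, we also have $H_{\ell}\geq-(\mu/\mu_{1})K_{0}\Lambda$ for every $\ell$. Because $L_{k}-L_{\ell}=H_{k}-H_{\ell}$, the proposition holds with $K=(1+\mu/\mu_{1})K_{0}$. \qed

\section{Proofs of Lemmas~\ref{lem:max}--\ref{lem:route}}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Put $Y(j)=\alpha(M(j)-M(j-1)-\theta)$ and $Z(j)=\max_{0\leq i\leq j}\sum_{\ell=i+1}^{j}Y(\ell)$. Then $Z(0)=0$ and $Z(j)=(Z(j-1)+Y(j))^{+}$. The function $g(x)=\mathrm{e}^{x}-1-x$ is nonnegative and vanishes at 0, so $g(x^{+})\leq g(x)$. Given $\mathcal{F}(j-1)$, the mean of $\mathrm{e}^{Y(j)}$ is at most 1 and the mean of $Y(j)$ is $-\alpha\theta$. Hence
\[
\EE[g(Z(j))\mid\mathcal{F}(j-1)]\leq\EE[g(Z(j-1)+Y(j))\mid\mathcal{F}(j-1)]\leq g(Z(j-1))+\alpha\theta.
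\]
Stop the supermartingale $g(Z(j))-j\alpha\theta$ when $Z$ first reaches $[x,\infty)$, or at time $N$ if that is earlier. This gives $g(x)\PP[\max_{j\leq N}Z(j)\geq x]\leq N\alpha\theta$. The same bound holds for $-M$, and $g(x)\geq\mathrm{e}^{x}/2$ for $x\geq2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
(a) For $a>0$ and $f\in C[0,c+1]$, let $\Psi_{a}(f)=\max_{t_{1}\leq t_{2}}(|f(t_{2})-f(t_{1})|-a(t_{2}-t_{1}))$. This functional is continuous in $f$. By uniform continuity of $f$, $\Psi_{a}(f)\to0$ as $a\to\infty$. Once $\sqrt{n}\theta_{n}\geq a$, we have $\omega(X;\theta_{n},N_{n})/\sqrt{n}\leq\Psi_{a}(X(n\,\cdot)/\sqrt{n})$. If $\xi$ denotes the Brownian limit in Donsker's theorem, then for $\delta>0$,
\[
\limsup_{n\to\infty}\PP[\omega(X;\theta_{n},N_{n})\geq\delta\sqrt{n}]\leq\PP[\Psi_{a}(\xi)\geq\delta].
\]
The right side tends to 0 as $a\to\infty$.

(b) Let $y(1),y(2),\ldots$ be the steps and $y$ a generic step. Put $\gamma=1+\sigma^{2}$ and $h(N)=N^{-1/4}(\log N)^{2/3}$. Let $X^{N}$ be the walk with the truncated and centered steps
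\[
y^{N}(j)=y(j)\one_{\{|y(j)|\leq N^{1/4}\}}-m_{N},\quad\text{where}\quad m_{N}=\EE[y\one_{\{|y|\leq N^{1/4}\}}].
\]
Since $\EE[y]=0$, we have $|m_{N}|\leq\EE[y^{4}]N^{-3/4}$. Since $\sum_{j}\PP[|y|>j^{1/4}]\leq\EE[y^{4}]$, the Borel--Cantelli lemma shows that, almost surely, $\max_{j\leq N}|y(j)|\leq N^{1/4}$ for all large $N$. For such $N$, $X(j)=X^{N}(j)+jm_{N}$ when $j\leq N$. Thus, almost surely, for all large $N$,
\begin{equation}\label{eq:trunc}
\omega(X;2\theta,N)\leq\omega(X^{N};\theta,N)\quad\text{for all $\theta\geq N^{-1/2}$.}
\end{equation}

The new steps satisfy $|y^{N}|\leq2N^{1/4}$, $\EE[(y^{N})^{2}]\leq\sigma^{2}$, and $\EE[|y^{N}|^{3}]\leq8\EE[|y|^{3}]$. We use the inequality $\mathrm{e}^{x}\leq1+x+x^{2}/2+|x|^{3}\mathrm{e}^{|x|}/6$ and the fact that $h(N)\mathrm{e}^{2(\log N)^{2/3}}\to0$. They yield a number $q_{0}\geq2$ such that, for $N\geq4^{q_{0}}$ and $0<\alpha\leq h(N)$,
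\[
\EE[\mathrm{e}^{\pm\alpha y^{N}}]\leq1+\alpha^{2}\Big(\frac{\sigma^{2}}{2}+2\EE[|y|^{3}]\,h(N)\,\mathrm{e}^{2(\log N)^{2/3}}\Big)\leq\mathrm{e}^{\gamma\alpha^{2}}.
\]

Call $(N,\theta)$ a \emph{grid pair} if $N=4^{q}$ and $\theta=2^{i-q}\leq h(N)$ for integers $q\geq q_{0}$ and $i\geq0$. Then $N\theta^{2}=4^{i}$. Lemma~\ref{lem:max}, with $\alpha=\theta/\gamma$ and $x=2\log(N\theta^{2}\log N)$, gives
\[
\PP[\omega(X^{N};\theta,N)\geq\gamma x/\theta]\leq\frac{4}{N\theta^{2}(\log N)^{2}}\leq\frac{4^{1-i}}{q^{2}}.
\]
These bounds are summable over $i$ and $q$. By the Borel--Cantelli lemma and \eqref{eq:trunc}, almost surely, every grid pair with $N$ large enough satisfies
\begin{equation}\label{eq:grid}
\omega(X;2\theta,N)\leq\frac{2\gamma\log(N\theta^{2}\log N)}{\theta}.
\end{equation}

Given $n$, let $N$ be the least power of 4 with $N\geq N_{n}$, and let $\theta$ be the largest integer power of 2 with $\theta\leq\min\{\theta_{n}/2,h(N)\}$. Then $N$ is of order $n$ and $\sqrt{N}\theta\to\infty$, so $(N,\theta)$ is a grid pair for large $n$. By monotonicity, \eqref{eq:grid} also bounds $\omega(X;\theta_{n},N_{n})$. If $\theta_{n}/2\leq h(N)$, then $\theta_{n}/4<\theta\leq\theta_{n}$, and the bound is at most
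\[
\frac{8\gamma\big(\log(n\theta_{n}^{2}\log n)+O(1)\big)}{\theta_{n}}\leq\frac{9\gamma\log(n\theta_{n}^{2}\log n)}{\theta_{n}}\quad\text{for large $n$.}
\]
Otherwise $h(N)/2<\theta\leq h(N)$, and the bound is $O(n^{1/4}(\log n)^{1/3})$. For large $n$ this is less than $\sqrt{n}h(N)$, which is less than $\sqrt{n}\theta_{n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
The $j$th increment of $M^{m}_{n,k}-G^{m}_{k}$ is $I^{m}_{n,k}(j)-I^{m}_{k}(j)$ minus its conditional mean given $\mathcal{F}_{n}(j-1)$. It is thus a martingale difference bounded by 2. Condition (i) gives $|\kappa^{m}_{n,\ell}(j)-\kappa^{m}_{\ell}|\leq\varepsilon^{m}_{n,1}(j)$ for every $\ell$. So the two indicators differ with conditional probability at most $2p_{m}\varepsilon^{m}_{n,1}(j)\leq2\chi_{n}$, which also bounds the conditional variance of the increment.

Take $\alpha=\eta/4$ and $\theta=\eta\chi_{n}/2$. Since $\mathrm{e}^{x}\leq1+x+x^{2}$ for $|x|\leq1$, the conditional exponential moments in Lemma~\ref{lem:max} are at most $1+2\alpha^{2}\chi_{n}\leq\mathrm{e}^{\alpha\theta}$. That lemma, with $x=3\log n$, shows that the asserted inequality fails with probability $O(n^{-2})$. The Borel--Cantelli lemma completes the proof.
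\end{proof}

\section{Proofs of Theorem~\ref{thm:weak}, Theorem~\ref{thm:as}, and Corollary~\ref{cor:opt}}
\label{app:main}

Fix $T>0$. Put $N_{n}=\lceil2\mu Tn\rceil$ and $\Lambda_{n}=\Lambda_{n}(\eta\chi_{n},N_{n})$, with $\eta$ from Proposition~\ref{prop:path}. By \eqref{eq:ht}, \eqref{eq:chi}, and the strong law of large numbers, \eqref{eq:good} holds almost surely for all large $n$. Proposition~\ref{prop:path}, inequality \eqref{eq:subadd}, and Lemma~\ref{lem:route} then show that, almost surely, for all large $n$,
\begin{equation}\label{eq:final}
\sqrt{n}\tilde{\Delta}_{n}(T)\leq K\Lambda_{n}\quad\text{and}\quad\Lambda_{n}\leq1+\frac{12}{\eta}\log n+\sqrt{n}\chi_{n}+\max_{X}\omega(X;\eta\chi_{n}/2,N_{n}).
\end{equation}
Here $X$ ranges over the finitely many centered random walks $X_{k}$ and $G^{m}_{k}$, none of which depends on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
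By \eqref{eq:chi}, \eqref{eq:final}, and Lemma~\ref{lem:walk}(a), $\Lambda_{n}/\sqrt{n}\to0$ in probability. Hence so does $\tilde{\Delta}_{n}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Write $l_{n}=\log\log n+\log(n\chi_{n}^{2})$ and $\bar{\gamma}=2+\max_{0\leq k\leq s}c_{k}^{2}$. By Lemma~\ref{lem:walk}(b), the maximum in \eqref{eq:final} is eventually at most $\sqrt{n}\chi_{n}+18\bar{\gamma}l_{n}/(\eta\chi_{n})$. Moreover, $1+(12/\eta)\log n<2n^{1/4}\leq\sqrt{n}\chi_{n}+l_{n}/\chi_{n}$ for large $n$. Thus, almost surely, for all large $n$,
\begin{equation}\label{eq:Lambda}
\frac{\Lambda_{n}}{\sqrt{n}}<3\chi_{n}+\Big(1+\frac{18\bar{\gamma}}{\eta}\Big)\frac{l_{n}}{\sqrt{n}\chi_{n}}.
\end{equation}
This proves \eqref{eq:main} with $C=6K$ and $C'=2K(1+18\bar{\gamma}/\eta)$, which do not depend on $T$. As $\tilde{\Delta}_{n}(T)$ is nondecreasing in $T$, taking integer values of $T$ gives one null set for all horizons. The last assertion follows because $\log(n\chi_{n}^{2})/(\sqrt{n}\chi_{n})\to0$.
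\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Substitution shows that the stated choice attains the order $n^{-1/4}\sqrt{\log n}$. Now let $\chi_{n}$ be arbitrary and $n$ large. If $\chi_{n}<n^{-3/8}$, the second term in \eqref{eq:main} exceeds $C'n^{-1/8}$. Otherwise $l_{n}\geq(\log n)/4$, and the geometric mean of the two terms is at least $n^{-1/4}\sqrt{CC'\log n}/2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:work} and~\ref{thm:rbm}}
\label{app:crp}

We keep the choices of Appendix~\ref{app:main} and work on sample paths satisfying \eqref{eq:good}, with $n$ so large that $D\leq nT$. The symbol $O(\cdot)$ is used as in Appendix~\ref{app:path}. By Proposition~\ref{prop:path}, for $t\leq nT$,
\begin{equation}\label{eq:idle}
Q(t)\leq\mu K\Lambda\quad\text{whenever some station is empty at time $t$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:work}]
The two systems receive the same work. Hence $\Gamma=\mu B^{\star}-\sum_{k}\mu_{k}B_{k}$, where $B^{\star}$ is the busy time of the pooled server. So $\Gamma$ is continuous and starts at 0. It is nondecreasing while the pooled server is busy, and it equals $W\geq0$ at all other times. Thus $\Gamma\geq0$.

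Similarly, $\Gamma$ is nonincreasing while no station is empty. If some station is empty at time $t\leq nT$, then \eqref{eq:idle} gives
\[
\Gamma(t)\leq W(t)\leq\sum_{k}\big(V_{k}(F_{k}(t)+Q_{k}(t))-V_{k}(F_{k}(t))\big)\leq(1+\theta)Q(t)+s\Lambda\leq(2\mu K+s)\Lambda.
\]
By continuity, $\Gamma\leq(2\mu K+s)\Lambda$ on all of $[0,nT]$. The assertions follow from $\Lambda_{n}/\sqrt{n}\to0$ and \eqref{eq:Lambda}, once $K$ is replaced by $K+s/(2\mu)$ in the definitions of $C$ and $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rbm}]
Put $Y(t)=\sum_{k}\mu_{k}\int_{D\wedge t}^{t}\one_{\{Q_{k}(v)=0\}}\,\mathrm{d}v$ and $Z=Q-Y$. Let $\Phi(f)(t)=f(t)+\sup_{0\leq v\leq t}(-f(v))^{+}$ be the reflection map, which is Lipschitz in the uniform norm. Since $-Z\leq Y$ and $Y$ is nonnegative and nondecreasing, $\sup_{v\leq t}(-Z(v))^{+}\leq Y(t)$. On the other hand, $Y$ is continuous and grows only when some station is empty, and at those times $Y\leq-Z+\mu K\Lambda$ by \eqref{eq:idle}. Therefore
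\begin{equation}\label{eq:reflect}
0\leq Q-\Phi(Z)\leq\mu K\Lambda\quad\text{on $[0,nT]$.}
\end{equation}

We claim that $Z=\hat{Z}+O(\Lambda)$ on $[0,nT]$, where
\[
\hat{Z}(t)=E(t)-\mu t-\sum_{k}\big(S_{k}(B_{k}(t))-\mu_{k}B_{k}(t)\big).
\]
First, \eqref{eq:invert} with $x=y$ gives $S_{k}(B_{k}(t))=F_{k}(t)+O(\Lambda)$. On $[0,D]$, both $Z$ and $\hat{Z}$ are then $O(\Lambda)$, by \eqref{eq:crude} and \eqref{eq:EF}. For $t\geq D$, \eqref{eq:short} and \eqref{eq:R} show that the number of customers en route is
\[
U(t)=\sum_{m,k}R^{m}_{k}\big((t-\sqrt{n}d_{m,k},t]\big)=\mu\sqrt{n}\sum_{m,k}p_{m}r_{m,k}d_{m,k}+O(\Lambda),
\]
so $U(t)-U(D)=O(\Lambda)$. Since $Q=E-U-\sum_{k}F_{k}$ and $Y(t)=\mu(t-D)-\sum_{k}\mu_{k}B_{k}((D,t])$, we get $Z(t)-Z(D)=\hat{Z}(t)-\hat{Z}(D)+O(\Lambda)$. This proves the claim.

Finally, apply \eqref{eq:key} with $\tau=D$ and $t=nT$. The integral is $\mu_{k}$ times the idle time of station~$k$ in $[D,nT]$. By \eqref{eq:e}, \eqref{eq:EF}, and \eqref{eq:crude}, its idle time in $[0,nT]$ is at most $D+O(\chi nT+\Lambda)$. Hence $B_{k}(nt)/n\to t$ in probability, uniformly on $[0,T]$. By \eqref{eq:ht} and Appendix~\ref{app:prelim}, $\hat{Z}(n\,\cdot)/\sqrt{n}$ converges in distribution to a Brownian motion with drift $-\beta\mu$ and variance $\mu c_{0}^{2}+\sum_{k}\mu_{k}c_{k}^{2}$. Because $\Lambda_{n}/\sqrt{n}\to0$ in probability, the claim and \eqref{eq:reflect} show that $Q(n\,\cdot)/\sqrt{n}$ converges in distribution to $\tilde{Q}$. The theorem follows from $|L_{k}-Q/\mu|\leq K\Lambda$.
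\end{proof}

\end{document}
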